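\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.5cm, top=2.5cm, bottom=2.5cm, right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}_{n}}
\newcommand{\Y}{\mathbf{Y}_{n}}
\newcommand{\Yt}{\widetilde{\mathbf{Y}}_{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill $\Box$\medskip}

\title{On the Insensitivity of the Optimal Alignment Score to Weak Homology of Random Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

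\begin{document}

\maketitle

\begin{abstract}
We bound the response of the optimal alignment score of two random sequences of length $n$ to a weak relation between them. If homologous letters have correlation $\eps$, the direct bound on the gain per letter is of order $\eps$. We prove that the gain is $O(\eps^{2}\log^{2}(1/\eps))$, for every alphabet, letter distribution and scoring scheme. Moreover, on the scale $\sqrt{n}$ the law of the score is that of independent sequences whenever $\eps=o(n^{-1/4}/\log n)$, although a count of matches already detects $\eps\gg n^{-1/2}$. These results come from a coupling theorem: $O(N\log^{2}N)$ random insertions erase $N$ units of mutual information. This number is optimal up to the logarithms, and we obtain the sharp order, $1/\eps$, of the gap penalty at which the score begins to respond linearly. Finally, for the longest common subsequence of independent sequences, including uniform binary ones, we show that the mean falls short of its linear limit by at least a multiple of $\log n$, on average over the lengths up to $n$.
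\end{abstract}

\section{Introduction}

Let $\A$ be an alphabet of $k\geq 2$ letters and let $p$ be a probability on $\A$ charging each of them. We compare two random sequences $\X=(X_{1},\ldots,X_{n})$ and $\Y=(Y_{1},\ldots,Y_{n})$, each of which is i.i.d.\ with law $p$. When they are also independent of each other, their joint law is denoted by $\PP_{0}$.

An {\it alignment} is a set $M=\{(i_{1},j_{1}),\ldots,(i_{m},j_{m})\}\subset\{1,\ldots,n\}^{2}$ with $i_{1}<\cdots<i_{m}$ and $j_{1}<\cdots<j_{m}$. We use the scoring schemes of Gong, Houdr\'{e} and Lember~\cite{GHL}. For a symmetric function $S:\A\times\A\to\mathbb{R}^{+}$ and a gap price $\delta\in\mathbb{R}$, the optimal score is
\begin{align*}
L_{n}=L_{n}(\X;\Y):=\max_{M}\Big(\sum_{(i,j)\in M}S(X_{i},Y_{j})+\delta\,(n-|M|)\Big).
\end{align*}
The choice $S(a,b)=\mathbf{1}_{\{a=b\}}$, $\delta=0$ gives the length of the longest common subsequence (LCS).

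In practice $L_{n}$ is computed in order to decide whether two sequences are related, or {\it homologous}. We model a related pair by a true alignment $M$ and a probability $\nu$ on $\A\times\A$ whose two marginals equal $p$. Under $\PP_{M,\nu}$, the pairs $(X_{i},Y_{j})$, $(i,j)\in M$, have law $\nu$, the remaining letters have law $p$, and all these pairs and letters are independent. Thus $\nu$ describes the substitutions and $M$ the insertions and deletions. The strength of the relation is measured by
\begin{align*}
\kappa=\kappa(\nu):=\sum_{a,b\in\A}\frac{\nu(a,b)^{2}}{p(a)p(b)}-1,
\end{align*}
and the mutual information of $\X$ and $\Y$ is at most $n\kappa$. We assume $\kappa>0$, and we write $\PP_{\nu}$ when $M$ is the diagonal $\{(i,i):i\leq n\}$. The basic example is the {\it copy model} $\nu_{\eps}$, where a letter is copied with probability $\eps$ and is otherwise drawn afresh. For this model $\kappa=(k-1)\eps^{2}$.

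\subsection{A Summary of Known Results}

Superadditivity shows, as in Chv\'{a}tal and Sankoff~\cite{CS}, that the limits
\begin{align*}
\gamma^{*}:=\lim_{n\to\infty}\frac{\E_{0}(L_{n})}{n},\qquad\gamma(\nu):=\lim_{n\to\infty}\frac{\E_{\nu}(L_{n})}{n}
\end{align*}
exist. For the LCS, Alexander~\cite{Alexander} proved that $0\leq\gamma^{*}n-\E_{0}(L_{n})\leq C\sqrt{n\log n}$. The simulations of Bukh and Cox~\cite{BC} indicate that the true order of this difference is $n^{1/3}$. We know of no published proof that it is unbounded for uniform binary sequences.

Much of the literature concerns the fluctuations of $L_{n}$ under $\PP_{0}$, that is, the variable
\begin{align*}
V_{n}:=\frac{L_{n}-\E_{0}(L_{n})}{\sqrt{n}}.
\end{align*}
Its variance is bounded above (Steele~\cite{Steele}). For the LCS with a strongly dominant letter it is also bounded below (Lember and Matzinger~\cite{LM}, Houdr\'{e} and Ma~\cite{HM}), and lower bounds on general convex moments are given in~\cite{GHL}. Houdr\'{e} and I\c{s}lak~\cite{HI} derive asymptotic normality of the LCS from such a variance bound. One of the motivations stated in~\cite{GHL} is that a limit law for $V_{n}$ provides a test of homology.

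A limit law under $\PP_{0}$ fixes the level of that test. Its power depends on the behavior of $L_{n}$ under $\PP_{M,\nu}$, about which less is known. Lember, Matzinger and Vollmer~\cite{LMV} describe the optimal alignments of sufficiently closely related sequences. Weak relations were treated nonrigorously by Hwa and L\"{a}ssig~\cite{HL}, as a problem of pinning by a defect line. For exactly solvable last passage percolation this is the slow bond problem. There, a weak defect increases the limit constant (Basu, Sidoravicius and Sly~\cite{BSS}), but by less than any power of its strength (Sarkar, Sly and Zhang~\cite{SSZ}). Those proofs rely on independent weights and on estimates from exact formulas, and alignments have neither. For $\gamma(\nu)-\gamma^{*}$, we know of no earlier upper bound better than the direct one, of order $\sqrt{\kappa}$.

This paper replaces $\sqrt{\kappa}$ by $\kappa\log^{2}(1/\kappa)$, with no assumption on $p$, $S$ or $\delta$. Section~\ref{sec:first} contains the direct bounds and a second moment identity. In Section~\ref{sec:hide} we prove the main coupling result, Theorem~\ref{thm:hide}: a few random insertions make a related pair look independent. Section~\ref{sec:scores} applies it to optimal scores. In the copy model, the law of $V_{n}$ is asymptotically unchanged until $n$ is of order $\eps^{-4}/\log^{4}(1/\eps)$, whereas an order of $\eps^{-2}$ letters suffices to detect the relation. In the same section we find the order of the gap penalty at which this loss disappears, and deduce that the coupling is optimal up to logarithms. Section~\ref{sec:rate} uses the second moment identity to bound $\gamma^{*}n-\E_{0}(L_{n})$ from below. Section~\ref{sec:disc} lists what remains unproved.

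\section{Direct Bounds and a Second Moment Identity}\label{sec:first}

For $y,y'\in\A^{n}$, let $d(y,y')$ be $n$ minus the length of their LCS. This metric is dominated by the Hamming distance $d_{H}$. Put
\begin{align*}
K:=\max_{a,b,c\in\A}|S(a,b)-S(a,c)|,\qquad G:=\max\Big(0,\ \max_{a,b\in\A}S(a,b)-\delta\Big).
\end{align*}
For the LCS, $K=G=1$. In general,
\begin{align}\label{eq:lip}
|L_{n}(x;y)-L_{n}(x;y')|\leq\min\big(G\,d(y,y'),\ K\,d_{H}(y,y')\big),
\end{align}
and likewise in the variable $x$. The second bound is clear. For the first, take an optimal alignment of $x$ with $y$ and an LCS of $y$ and $y'$. Discard the pairs whose $y$-letter is not used by that LCS, and carry the others over to $y'$. At most $d(y,y')$ pairs are discarded, and each costs at most $G$. By \eqref{eq:lip} and the Efron--Stein inequality,
\begin{align}\label{eq:var}
\operatorname{Var}_{0}(L_{n})\leq K^{2}n.
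\end{align}

\begin{proposition}\label{prop:direct}
A pair $(\X,\Y)$ with law $\PP_{M,\nu}$ can be coupled with a pair $(\X,\Y')$ with law $\PP_{0}$ so that $\E\,d_{H}(\Y,\Y')\leq n\sqrt{\kappa}/2$. Moreover, $0\leq\gamma(\nu)-\gamma^{*}\leq K\sqrt{\kappa}/2$.
\end{proposition}

\pf By the Cauchy--Schwarz inequality, the total variation distance between $\nu$ and $p\otimes p$ is at most $\sqrt{\kappa}/2$. Coupling letter by letter, conditionally on $\X$, gives the first claim, and \eqref{eq:lip} gives the upper bound. For the lower bound, cut both sequences into $m+1$ blocks of length $b$, and align the $t$-th block of $\X$ optimally with the $(t+1)$-th block of $\Y$, for $t=1,\ldots,m$. These two blocks are independent under $\PP_{\nu}$. Hence $\E_{\nu}(L_{(m+1)b})\geq m\,\E_{0}(L_{b})+\delta b$. Let $m\to\infty$ and then $b\to\infty$.\epf

The density of $\PP_{M,\nu}$ with respect to $\PP_{0}$ is
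\begin{align*}
f_{M}=\prod_{(i,j)\in M}h(X_{i},Y_{j}),\qquad h(a,b):=\frac{\nu(a,b)}{p(a)p(b)}.
\end{align*}
The $n^{2}$ variables $h(X_{i},Y_{j})$ are functions of only $2n$ letters. Nevertheless, along two alignments they behave as if they were independent.

\begin{lemma}\label{lem:second}
For any two alignments $M$ and $M'$,
\begin{align*}
\E_{0}(f_{M}f_{M'})=(1+\kappa)^{|M\cap M'|}.
\end{align*}
\end{lemma}

\pf View $M$ and $M'$ as matchings between the positions of $\X$ and those of $\Y$. An edge of $M\cap M'$ meets no other edge of $M\cup M'$, so it contributes the factor $\E_{0}(h(X_{1},Y_{1})^{2})=1+\kappa$.

The remaining edges form a forest. Indeed, each vertex of a cycle would lie on one cycle edge from $M$ and one from $M'$. Both $M$ and $M'$ would then restrict to increasing bijections from the $\X$-positions of the cycle onto its $\Y$-positions. Such a bijection is unique, which is a contradiction. Since
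$\sum_{a}p(a)h(a,b)=\sum_{b}p(b)h(a,b)=1$, we can integrate out the leaves of the forest one at a time, and the forest contributes the factor $1$.\epf

We write $H(P\,|\,Q)$ for relative entropy, in natural logarithms, and use three standard facts. First, $H(P\,|\,Q)\leq\log\E_{Q}((dP/dQ)^{2})$, by Jensen's inequality. Second, by Pinsker's inequality, the total variation distance between $P$ and $Q$ is at most $\sqrt{H(P\,|\,Q)/2}$. Third, by Marton's inequality~\cite{Marton}, if $Q$ is a product measure on $\A^{n}$, then $P$ and $Q$ have a coupling whose mean Hamming distance is at most $\sqrt{nH(P\,|\,Q)/2}$.

\section{Hiding an Alignment}\label{sec:hide}

The coupling of Proposition~\ref{prop:direct} removes the correlation between homologous letters. It is much cheaper to keep this correlation and to conceal which letters are homologous. We do so by inserting fresh letters into $\Y$ according to a random pattern that is uncertain at every dyadic scale.

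Random paths that are hard to predict at all scales were introduced by Benjamini, Pemantle and Peres~\cite{BPP}; see also H\"{a}ggstr\"{o}m and Mossel~\cite{HMo}. Arias-Castro, Cand\`{e}s, Helgason and Zeitouni~\cite{ACHZ} combined them with the second moment method to hide a weak signal in a field of independent variables. We adapt that idea. Lemma~\ref{lem:second} takes the place of independence, and the path has to be very slow, since its displacement is the cost of the coupling.

\subsection{The Random Transformation}

Fix integers $J\geq 0$ and $T\geq 1$. For $0\leq r\leq J$, the {\it blocks of level $r$} are the nonempty sets
\begin{align*}
B_{r,t}:=\{t2^{r}T+1,\ldots,(t+1)2^{r}T\}\cap\{1,\ldots,n\},\qquad t=0,1,\ldots.
\end{align*}
Let $t_{r}(j)$ be the index $t$ for which $j\in B_{r,t}$. Attach to each block a fair bit $\xi_{r,t}\in\{0,1\}$, independently of everything else, and define the displacement
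\begin{align*}
D_{j}=D_{j}(\xi):=\sum_{r=0}^{J}2^{r}\big(t_{r}(j)+\xi_{r,t_{r}(j)}\big),\qquad 1\leq j\leq n.
\end{align*}
The map $t\mapsto t+\xi_{r,t}$ is nondecreasing, so
\begin{align}\label{eq:D}
0\leq D_{1}\leq\cdots\leq D_{n}\leq\frac{(J+1)n}{T}+2^{J+1}.
\end{align}
Define a sequence $\Yt$ of length $n$ by setting $\widetilde{Y}_{j+D_{j}}:=Y_{j}$ whenever $j+D_{j}\leq n$, and by filling the other positions with fresh independent letters of law $p$. All the letters $Y_{j}$ with $j\leq n-D_{n}$ are kept, in their original order. Therefore
\begin{align}\label{eq:cost}
d(\Y,\Yt)\leq D_{n}.
\end{align}

The next lemma says that two independent displacements rarely agree.

\begin{lemma}\label{lem:overlap}
Let $\xi'$ be an independent copy of $\xi$, and let $N$ be the number of $j\leq n$ with $D_{j}(\xi)=D_{j}(\xi')$. If $2\kappa T(J+1)\leq 1$, then
\begin{align*}
\log\E\big((1+\kappa)^{N}\big)\leq 2^{1-J}n\kappa.
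\end{align*}
\end{lemma}

\pf Call a block {\it open} if its bits in $\xi$ and $\xi'$ agree. Blocks are open independently, each with probability $1/2$. By uniqueness of binary expansions, $D_{j}(\xi)=D_{j}(\xi')$ if and only if the $J+1$ blocks containing $j$ are all open.

For a block $B$ of level $r$, let $N_{B}$ count the $j\in B$ whose blocks of levels $0,\ldots,r$ are all open, and let $u_{B}:=\E((1+\kappa)^{N_{B}})-1$. We prove by induction on $r$ that
\begin{align}\label{eq:ind}
u_{B}\leq(1+\kappa T)^{r}\,2^{-r}\kappa|B|.
\end{align}
Note that $(1+\kappa T)^{r}\leq e^{1/2}<2$ for $r\leq J$. At level $0$ we have $\kappa|B|\leq 1$, so
$u_{B}=((1+\kappa)^{|B|}-1)/2\leq\kappa|B|$.

A block $B$ of level $r\geq 1$ is the union of at most two blocks of level $r-1$. Let $u'$ and $u''$ be their values, with $u''=0$ if there is only one. By independence,
\begin{align*}
u_{B}=\frac{(1+u')(1+u'')-1}{2}=\frac{u'+u''+u'u''}{2}.
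\end{align*}
The induction hypothesis gives $\max(u',u'')\leq 2\kappa T$, and so $u'u''\leq\kappa T(u'+u'')$. Thus $u_{B}\leq(1+\kappa T)(u'+u'')/2$, which proves \eqref{eq:ind}.

Finally, $N$ is the sum of the independent variables $N_{B}$ over the blocks of level $J$. Hence $\log\E((1+\kappa)^{N})\leq\sum_{B}u_{B}\leq 2^{1-J}n\kappa$.\epf

\subsection{The Coupling Theorem}

\begin{theorem}\label{thm:hide}
Let $(\X,\Y)$ have law $\PP_{M,\nu}$, and let $J\geq 0$ be an integer. There is a random sequence $\Yt$, obtained from $\Y$ without reference to $\X$ or $M$, such that
\begin{align}\label{eq:hide}
d(\Y,\Yt)\leq 4(J+1)^{2}n\kappa+2^{J+1},\qquad H\big(\operatorname{law}(\X,\Yt)\,\big|\,\PP_{0}\big)\leq 2^{1-J}n\kappa.
\end{align}
Moreover, there is a sequence $\Y'$ such that $(\X,\Y')$ has law $\PP_{0}$ and
\begin{align}\label{eq:rest}
\E\,d_{H}(\Yt,\Y')\leq n\sqrt{2^{-J}\kappa}.
\end{align}
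\end{theorem}

\pf If $2\kappa(J+1)>1$, the first bound in \eqref{eq:hide} exceeds $n$, and we let $\Yt=\Y'$ be a fresh i.i.d.\ sequence. Otherwise we apply the transformation above with
\begin{align*}
T:=\Big\lfloor\frac{1}{2\kappa(J+1)}\Big\rfloor\geq\frac{1}{4\kappa(J+1)}.
\end{align*}
The first bound then follows from \eqref{eq:D} and \eqref{eq:cost}.

Given $\xi$, the pair $(\X,\Yt)$ has law $\PP_{M(\xi),\nu}$, where
\begin{align*}
M(\xi):=\{(i,j+D_{j}):\ (i,j)\in M,\ j+D_{j}\leq n\}.
\end{align*}
This is an alignment, because $j\mapsto j+D_{j}$ is increasing. The density of $(\X,\Yt)$ with respect to $\PP_{0}$ is therefore the average $f$ of $f_{M(\xi)}$ over $\xi$. Each $i$ occurs in at most one pair of $M$, so $|M(\xi)\cap M(\xi')|\leq N$. By Lemmas~\ref{lem:second} and~\ref{lem:overlap},
\begin{align*}
\log\E_{0}(f^{2})=\log\E\big((1+\kappa)^{|M(\xi)\cap M(\xi')|}\big)\leq 2^{1-J}n\kappa,
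\end{align*}
which gives the entropy bound.

The sequence $\X$ has the same law under both measures. Hence the relative entropy in \eqref{eq:hide} is the mean, over $\X$, of the entropy of the conditional law of $\Yt$ relative to $p^{\otimes n}$. Apply Marton's inequality conditionally on $\X$, and then Jensen's inequality, to obtain \eqref{eq:rest}.\epf

Two choices of $J$ give a bound in mean and a bound in probability.

\begin{corollary}\label{cor:couple}
Let $(\X,\Y)$ have law $\PP_{M,\nu}$.
\begin{itemize}
\item[(i)] If $\kappa\leq 1$, there is $\Y'$ such that $(\X,\Y')$ has law $\PP_{0}$ and
\begin{align*}
\E\,d(\Y,\Y')\leq 6n\kappa\log_{2}^{2}(2/\kappa)+4(n^{2}\kappa)^{1/3}.
\end{align*}
\item[(ii)] Let $\eta\in(0,1)$ and $A:=2+4n\kappa/\eta^{2}$. There is $\Y'$ such that $(\X,\Y')$ has law $\PP_{0}$ and
\begin{align*}
\PP\big(d(\Y,\Y')>4n\kappa\log_{2}^{2}A+A\big)\leq\eta.
\end{align*}
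\end{itemize}
\end{corollary}

\pf (i) If $n^{2}\kappa<1$, Proposition~\ref{prop:direct} suffices. Otherwise let $w:=\min(1/\kappa,(n^{2}\kappa)^{1/3})\geq 1$ and $J:=\lfloor\log_{2}w\rfloor$. Then $J+1\leq\log_{2}(2/\kappa)$ and $2^{J+1}\leq 2(n^{2}\kappa)^{1/3}$, while
\begin{align*}
n\sqrt{2^{-J}\kappa}\leq n\sqrt{2\kappa/w}=\sqrt{2}\,\max\big(n\kappa,(n^{2}\kappa)^{1/3}\big).
\end{align*}
Now add the distances in \eqref{eq:hide} and \eqref{eq:rest}.

(ii) Let $J\geq 0$ be minimal with $2^{J}\geq n\kappa/\eta^{2}$, so that $2^{J+1}\leq A$. By \eqref{eq:hide} and Pinsker's inequality, the law of $(\X,\Yt)$ is within $\eta$ of $\PP_{0}$ in total variation. A maximal coupling, conditionally on $\X$, yields $\Y'$ with $\PP(\Y'\neq\Yt)\leq\eta$.\epf

\begin{remark}\label{rem:random}
All these bounds are uniform in $M$. They therefore hold when $M$ is first drawn at random, as in models of evolution with random insertions and deletions.
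\end{remark}

\section{Optimal Scores of Weakly Related Sequences}\label{sec:scores}

\subsection{A Fixed Scoring Scheme}

\begin{theorem}\label{thm:mean}
For every scoring scheme, every alignment $M$ and every $\nu$ with $\kappa\leq 1$, the $L^{1}$-Wasserstein distance between the laws of $L_{n}$ under $\PP_{M,\nu}$ and under $\PP_{0}$ is at most
\begin{align}\label{eq:W}
G\big(6n\kappa\log_{2}^{2}(2/\kappa)+4(n^{2}\kappa)^{1/3}\big).
\end{align}
In particular,
\begin{align*}
0\leq\gamma(\nu)-\gamma^{*}\leq 6G\kappa\log_{2}^{2}(2/\kappa).
\end{align*}
\end{theorem}

\pf Corollary~\ref{cor:couple}(i) and \eqref{eq:lip} give \eqref{eq:W}. Divide by $n$ and let $n\to\infty$ for the upper bound on $\gamma(\nu)$. The lower bound is in Proposition~\ref{prop:direct}.\epf

We turn to the test of homology based on $V_{n}$. The centering of $V_{n}$ remains $\E_{0}(L_{n})$ under both hypotheses.

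\begin{theorem}\label{thm:test}
Fix the scoring scheme. Let $\PP_{1}:=\PP_{M_{n},\nu_{n}}$, where the alignments $M_{n}$ are arbitrary and $\kappa_{n}:=\kappa(\nu_{n})\leq 1$ satisfies
\begin{align}\label{eq:cond}
n\kappa_{n}^{2}\log^{4}(2/\kappa_{n})\to 0.
\end{align}
Then the following hold as $n\to\infty$.
\begin{itemize}
\item[(i)] The $L^{1}$-Wasserstein distance between the laws of $V_{n}$ under $\PP_{1}$ and $\PP_{0}$ tends to zero.
\item[(ii)] $\E_{1}(\Phi(V_{n}))-\E_{0}(\Phi(V_{n}))\to 0$ for every continuous $\Phi$ of at most exponential growth.
\item[(iii)] If every subsequential limit law of $V_{n}$ under $\PP_{0}$ is atomless, then
\begin{align*}
\sup_{x\in\mathbb{R}}\big|\PP_{1}(L_{n}\geq x)-\PP_{0}(L_{n}\geq x)\big|\to 0.
\end{align*}
Thus, whatever threshold is used, the power of the test and its level differ by $o(1)$.
\end{itemize}
\end{theorem}

\pf After division by $\sqrt{n}$, the bound \eqref{eq:W} becomes
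$6G\sqrt{n}\,\kappa_{n}\log_{2}^{2}(2/\kappa_{n})+4G(\sqrt{n}\,\kappa_{n})^{1/3}$. This tends to zero, which proves (i). By \eqref{eq:var} and (i), every subsequence has a further subsequence along which $V_{n}$ converges in law, under both measures, to one and the same limit. It suffices to prove (ii) and (iii) along such a subsequence.

Under either measure, $L_{n}$ is a function of at most $2n$ independent letters or pairs of letters, and changing one of them changes $L_{n}$ by at most $2K$. The means of $V_{n}$ are bounded, by (i). The bounded differences inequality then gives subgaussian tails for $V_{n}$, uniformly in $n$. So $\Phi(V_{n})$ is uniformly integrable, and (ii) follows. For (iii), distribution functions that converge to a continuous distribution function do so uniformly.\epf

\begin{example}\label{eg:copy}
Consider the copy model on the diagonal, and let $s:=\sum_{a}p(a)^{2}<1$. The number of $i\leq n$ with $X_{i}=Y_{i}$ is binomial with success probability $s+(1-s)\eps$. It separates the two hypotheses with vanishing error as soon as $\eps\sqrt{n}\to\infty$. On the other hand, \eqref{eq:cond} holds for $\eps=o(n^{-1/4}/\log n)$. Throughout the range
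\begin{align*}
n^{-1/2}\ll\eps\ll n^{-1/4}/\log n,
\end{align*}
the relation is thus detected by counting matches, while it has no asymptotic effect on the law of $V_{n}$. At $\eps=c/\sqrt{n}$, the number of matches is shifted by an order of $\sqrt{n}$. By Corollary~\ref{cor:couple}(ii), the two optimal scores can then be coupled so that their difference stays bounded in probability.
\end{example}

\begin{remark}
The hypothesis in (iii) holds whenever the test can be calibrated by a nondegenerate normal approximation on the scale $\sqrt{n}$, which is the situation envisaged in~\cite{GHL}. Also, the bound \eqref{eq:W} uses only that $L_{n}$ is Lipschitz for $d$. It therefore applies, with another constant, to the Levenshtein distance and to scores with affine gap costs.
\end{remark}

\subsection{The Threshold for the Gap Penalty}

The number of matches is itself an optimal score, with an infinite gap penalty. We now determine how large the penalty must be for the score to respond like this number. In this subsection $S(a,b)=\mathbf{1}_{\{a=b\}}$ and $\delta=-\Delta$ with $\Delta>0$, so that $K=1$ and $G=1+\Delta$. We write $\gamma^{*}_{\Delta}$ and $\gamma_{\Delta}(\nu)$ for the limit constants, and keep the notation $s=\sum_{a}p(a)^{2}$.

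The first step bounds what gaps can earn for independent sequences. A plain union bound loses a factor $\log\Delta$, which we remove by chaining.

\begin{lemma}\label{lem:gap}
For every $\Delta>0$, $\gamma^{*}_{\Delta}\leq s+132/\Delta$.
\end{lemma}

\pf Since $\gamma^{*}_{\Delta}\leq 1$, we may assume $\Delta\geq 46$. Let $b$ be the largest power of two with $46\sqrt{b}\leq\Delta$. Then $\sqrt{b}\geq\Delta/66$.

For $0\leq r\leq\log_{2}b$, a {\it tile of order $r$} is a set $\tau=\{(i,i+z):i\in I\}\subset\{1,\ldots,n\}^{2}$, where $z\in\mathbb{Z}$ is its {\it offset} and $I$ is an integer interval of the form $(v2^{-r}b,(v+1)2^{-r}b]$, $v\in\mathbb{Z}$. Put
\begin{align*}
Z(\tau):=\sum_{(i,j)\in\tau}\big(\mathbf{1}_{\{X_{i}=Y_{j}\}}-s\big),\qquad\theta(\tau):=(r+1)\sqrt{|\tau|}.
\end{align*}

Let $M$ be an alignment and let $g=g(M):=n-|M|$. It leaves $2g$ letters unaligned. It therefore consists of at most $2g+1$ diagonal runs, and the offset $j-i$, started from $0$, has total variation at most $2g$ along $M$. Split each run into maximal tiles. A run has at most two such tiles of each order $r\geq 1$, and $M$ has at most $n/b$ tiles of order $0$. Since $\sum_{r\geq 1}(r+1)2^{-r/2}<11$, the score of $M$ is at most
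\begin{align}\label{eq:scoreM}
sn+\frac{n}{\sqrt{b}}+22(2g+1)\sqrt{b}-\Delta g+R(M),\qquad R(M):=\sum_{\tau}\big(Z(\tau)-\theta(\tau)\big)^{+},
\end{align}
where the sum is over the tiles of this decomposition.

Let $\lambda:=4/\sqrt{b}$ and $W(\tau):=e^{\lambda(Z(\tau)-\theta(\tau))}\mathbf{1}_{\{Z(\tau)>\theta(\tau)\}}$. For $\tau$ of order $r$, apply Hoeffding's lemma with the parameter $\lambda':=4\theta(\tau)/|\tau|\geq\lambda$ to get
\begin{align*}
\E_{0}(W(\tau))\leq\E_{0}\big(e^{\lambda'(Z(\tau)-\theta(\tau))}\big)\leq e^{-2(r+1)^{2}}.
\end{align*}
Say that a tile lies in the {\it cell} $(t,z)$ if its offset is $z$ and $I\subset(tb,(t+1)b]$. The sum of $\E_{0}(W(\tau))$ over the tiles of one cell is at most $\sum_{r\geq 0}2^{r}e^{-2(r+1)^{2}}<1$.

The cells met by $M$ lie on a walk from $(0,0)$ with $m_{g}:=\lfloor n/b\rfloor+2g$ steps, each equal to $(1,0)$, $(0,1)$ or $(0,-1)$. There are $3^{m_{g}}$ such walks. Next, $e^{\lambda R(M)}$ is the product of $W(\tau)$ over a possibly empty family of disjoint tiles, which lie in the cells of the walk and whose union is an alignment. For any fixed family of this kind, the variables $W(\tau)$ depend on disjoint sets of letters, and are thus independent. Summing over the walks and the families,
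\begin{align*}
\E_{0}\Big(\max_{M:\,g(M)=g}e^{\lambda R(M)}\Big)\leq\sum_{\text{walks}}\ \prod_{\tau\text{ on the walk}}\big(1+\E_{0}(W(\tau))\big)\leq(3e)^{m_{g}+1}.
\end{align*}
Multiply by $e^{-6g}$ and sum over $g$. Since $9e^{-4}<1/2$, the result is at most $2(3e)^{n/b+1}$. By Jensen's inequality,
\begin{align*}
\E_{0}\Big(\max_{M}\big(R(M)-\tfrac{3}{2}\sqrt{b}\,g(M)\big)\Big)\leq\frac{\sqrt{b}}{4}\log\big(2(3e)^{n/b+1}\big)\leq\frac{n}{\sqrt{b}}+\sqrt{b}.
\end{align*}
As $(44+\frac{3}{2})\sqrt{b}\leq\Delta$, it follows from \eqref{eq:scoreM} that $\E_{0}(L_{n})\leq sn+2n/\sqrt{b}+23\sqrt{b}$. Divide by $n$ and let $n\to\infty$.\epf

\begin{theorem}\label{thm:threshold}
In the copy model, let $\eps\to 0$ and let $\Delta=\Delta(\eps)>0$. Then
\begin{align*}
\frac{\gamma_{\Delta}(\nu_{\eps})-\gamma^{*}_{\Delta}}{(1-s)\,\eps}\longrightarrow
\begin{cases}0,&\text{if }\Delta\eps\to 0,\\ 1,&\text{if }\Delta\eps\to\infty.\end{cases}
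\end{align*}
\end{theorem}

\pf Fix $J$. Apply the first bound of \eqref{eq:lip} to $(\Y,\Yt)$ in Theorem~\ref{thm:hide}, and the second to $(\Yt,\Y')$. Letting $n\to\infty$,
\begin{align*}
0\leq\frac{\gamma_{\Delta}(\nu_{\eps})-\gamma^{*}_{\Delta}}{\eps}\leq 4(k-1)(J+1)^{2}(1+\Delta)\eps+\sqrt{(k-1)2^{-J}}.
\end{align*}
If $\Delta\eps\to 0$, let $\eps\to 0$ and then $J\to\infty$.

Replacing each copied letter by a fresh one produces independent sequences and changes $(1-s)\eps n$ letters on average. Also, the diagonal alignment shows that $\gamma_{\Delta}(\nu_{\eps})\geq s+(1-s)\eps$. With Lemma~\ref{lem:gap}, these two facts give
\begin{align}\label{eq:twosided}
(1-s)\eps-\frac{132}{\Delta}\leq\gamma_{\Delta}(\nu_{\eps})-\gamma^{*}_{\Delta}\leq(1-s)\eps,
\end{align}
which settles the case $\Delta\eps\to\infty$.\epf

It follows that the term $n\kappa$ in Corollary~\ref{cor:couple}(i) has the right order, up to the logarithms, even if both sequences may be edited.

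\begin{corollary}\label{cor:sharp}
Let $\eps\in(0,1]$. For any couplings of $(\X,\Y)$, with law $\PP_{\nu_{\eps}}$, and $(\X',\Y')$, with law $\PP_{0}$,
\begin{align*}
\liminf_{n\to\infty}\frac{1}{n}\,\E\big(d(\X,\X')+d(\Y,\Y')\big)\geq\frac{(1-s)^{2}}{530}\,\eps^{2}.
\end{align*}
\end{corollary}

\pf Take $\Delta=264/((1-s)\eps)$. The left side of \eqref{eq:twosided} is then $(1-s)\eps/2$, while $G\leq 265/((1-s)\eps)$. Apply \eqref{eq:lip} in both variables.\epf

\section{A Lower Bound on the Rate of Convergence}\label{sec:rate}

We return to independent sequences, and $L_{n}$ now denotes the length of the LCS. Here $\gamma^{*}<1$, because $\PP_{0}(L_{n}\geq m)\leq\binom{n}{m}^{2}s^{m}$ is exponentially small when $m/n$ is close to one. Let
\begin{align*}
\rho_{n}:=\gamma^{*}n-\E_{0}(L_{n})\geq 0,\qquad\rho_{0}:=0.
\end{align*}
We plant a common word of logarithmic length at a random place on the diagonal, and show that this relation is too weak to raise the mean score by more than a constant. An alignment can collect the planted word by passing through its endpoints, so this constraint must be costly. The averaging over shifts in the proof is in the spirit of Benjamini, Kalai and Schramm~\cite{BKS}.

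\begin{theorem}\label{thm:rate}
For every $k\geq 2$ and every $p$,
\begin{align*}
\liminf_{n\to\infty}\frac{1}{n\log n}\sum_{i=1}^{n}\rho_{i}\geq\frac{1-\gamma^{*}}{6\log k}>0.
\end{align*}
In particular, $\gamma^{*}n-\E_{0}(L_{n})$ is not $o(\log n)$.
\end{theorem}

\pf Let $\ell:=\lfloor\log n/(3\log k)\rfloor$, $m:=n-\ell+1$ and $q:=\lceil n^{1/3}\rceil$, with $n$ so large that $\ell\geq 1$ and $m\geq n/2$. Extend both sequences to length $n+q$. For $0\leq i<m$ and $0\leq r<q$, let
\begin{align*}
M_{i,r}:=\{(i+t,\,i+t+r):1\leq t\leq\ell\},\qquad F_{r}:=\frac{1}{m}\sum_{i=0}^{m-1}f_{M_{i,r}},
\end{align*}
where the densities are those of the exact copy $\nu_{1}$, for which $1+\kappa=k$. By Lemma~\ref{lem:second}, the centered variables $F_{r}-1$ are orthogonal under $\PP_{0}$, with common variance
\begin{align*}
v=\frac{1}{m^{2}}\sum_{i,i'=0}^{m-1}\big(k^{(\ell-|i-i'|)^{+}}-1\big)\leq\frac{3k^{\ell}}{m}\leq 6n^{-2/3}.
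\end{align*}

Let $a_{r}:=\E_{0}(L_{n}(F_{r}-1))$. Bessel's inequality and \eqref{eq:var} give $\sum_{r<q}a_{r}^{2}\leq nv$. Hence there is $r<q$ with $|a_{r}|\leq n^{1/3}\sqrt{v}$. Let $L_{n}'$ be the length of the LCS of $\X$ and $(Y_{r+1},\ldots,Y_{r+n})$. Then $|L_{n}'-L_{n}|\leq r\leq n^{1/3}$, and stationarity gives $\E_{0}(L_{n}'(F_{r}-1))=a_{0}$. By the Cauchy--Schwarz inequality, $|a_{0}-a_{r}|\leq n^{1/3}\sqrt{v}$. Therefore $a_{0}\leq 2\sqrt{6}<5$, that is,
\begin{align}\label{eq:up}
\E_{0}(L_{n}F_{0})\leq\E_{0}(L_{n})+5\leq\gamma^{*}n+5.
\end{align}

Under the density $f_{M_{i,0}}$, the two sequences agree at the positions $i+1,\ldots,i+\ell$ and are independent elsewhere. Aligning the three parts separately,
\begin{align*}
\E_{0}(L_{n}f_{M_{i,0}})\geq\E_{0}(L_{i})+\ell+\E_{0}(L_{n-\ell-i})=\gamma^{*}n+(1-\gamma^{*})\ell-\rho_{i}-\rho_{n-\ell-i}.
\end{align*}
Average over $i$ and compare with \eqref{eq:up} to find
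\begin{align*}
\frac{2}{m}\sum_{i=0}^{m-1}\rho_{i}\geq(1-\gamma^{*})\ell-5.
\end{align*}
Since $m/n\to 1$ and $\ell/\log n\to 1/(3\log k)$, the theorem follows.\epf

\section{Beyond the Quadratic Bound: Discussion}\label{sec:disc}

Corollaries~\ref{cor:couple} and~\ref{cor:sharp} determine the cost of erasing a weak relation by insertions and deletions up to a factor $\log^{2}(1/\eps)$. We have not found the exact power of the logarithm. The score that shows optimality has a gap penalty growing as $\eps\to 0$. For a fixed score, such as the LCS, we have only an upper bound on the gain. The analogy with the slow bond problem~\cite{BSS,SSZ} suggests that $\gamma(\nu_{\eps})-\gamma^{*}$ is positive for every $\eps>0$ and smaller than every power of $\eps$ as $\eps\to 0$. We prove neither statement. By Corollary~\ref{cor:sharp}, a bound of smaller order than $\eps^{2}$ must use more than the Lipschitz property \eqref{eq:lip}.

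We do not prove a limit theorem under $\PP_{0}$. This is why part (iii) of Theorem~\ref{thm:test}, unlike our other results, has a hypothesis on the null law. Finally, Theorem~\ref{thm:rate} excludes a bounded error in the convergence to $\gamma^{*}n$, but it is far from the order $n^{1/3}$ predicted in~\cite{BC}.

\end{document}
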